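\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsfonts,latexsym}

\title{\bf A non-linear obstruction to the Bergman property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\nil}{\mathfrak n}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\EL}{{\rm EL}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\inv}{^{-1}}
\newcommand{\pf}{\par\smallskip\noindent{\it Proof : }}
\newcommand{\pff}{\hfill$\Box$\par\smallskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\begin{document}
\maketitle

\begin{abstract}
Every compact group has property (OB), but it need not have the Bergman property. The familiar reason for failure is an infinite linear image of the underlying abstract group. We show that this is not the only reason. For every prime $p$ we construct a topologically finitely generated pro-$p$ group whose abstract linear representations, over all commutative rings, have finite image, but which has countable cofinality and is not Cayley bounded. It also fails Serre's property (FA) and automatic continuity. The proof replaces transcendence degree by linear independence over a non-commutative division ring, which is detected by metric entropy.
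\end{abstract}

\section{Introduction}

This paper concerns the gap between two notions of boundedness for groups, one topological and one algebraic.

\begin{defi}
A group is {\em Bergman} if all of its isometric actions on metric spaces have bounded orbits. A topological group has {\em property (OB)} if this holds for the isometric actions with continuous orbit maps.
\end{defi}

The first notion comes from Bergman's work on infinite symmetric groups \cite{ber}, and the second is due to Rosendal \cite{ros}. A group is Bergman exactly when it meets the following two requirements (see \cite{corn,drohol,ros}).
\begin{itemize}
\item It has {\em uncountable cofinality}: it is not the union of an increasing sequence of proper subgroups.
\item It is {\em Cayley bounded}: its Cayley graph has finite diameter for every generating set.
\end{itemize}

The basic problem is to understand what can prevent a group with property (OB) from being Bergman. For compact groups property (OB) is automatic, and the problem is older than either definition. Indeed, a profinite group has Serre's fixed point property (FA) for trees if and only if it has uncountable cofinality \cite{bass,serre}.

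Several classes of compact groups have been treated completely. Koppelberg and Tits \cite{koptits} proved that an infinite power of a finite group $F$ has uncountable cofinality if and only if $F$ is perfect, and Cornulier \cite{corn} showed that it is then Bergman. Saxl, Shelah and Thomas \cite{saxl,thomas} determined which products of finite simple groups have uncountable cofinality; see also Thomas and Zapletal \cite{thozap}. Le Ma\^itre and Wesolek \cite{lemwes} characterised the Bergman property for profinite branch groups.

In all these classes, failure comes from a homomorphism, usually discontinuous, onto an infinite linear group. This is either a virtually abelian group or an ultraproduct of finite simple groups of bounded rank. Infinite compact connected groups and infinite compact $p$-adic analytic groups also have infinite linear images. The reason such an image is an obstruction is simple. If the entries of an infinite group of matrices generate a countable field, the group is countable and so is not Bergman. If they generate an uncountable field, a transcendence basis yields an exhaustive sequence of proper subfields, and hence of proper subgroups.

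It is therefore natural to ask whether a compact group without infinite linear images must be Bergman. The answer is no, even for finitely generated pro-$p$ groups, and both halves of the Bergman property can fail.

\begin{thm}\label{main}
For every prime $p$ there is a topologically finitely generated pro-$p$ group $G$ with the following properties.\\
(i) For every commutative ring $A$ and every $n$, each abstract homomorphism $G\to\GL_n(A)$ has finite image.\\
(ii) $G$ is the union of an increasing sequence of proper subgroups.\\
(iii) $G$ is not Cayley bounded.\\
(iv) $G$ has a discontinuous homomorphism to a separable metrisable group.
\end{thm}

Any virtually abelian group is linear over a commutative ring, so (i) also says that every finite index subgroup of $G$ has finite abelianisation.

The source of (ii)--(iv) is a statement about division rings. Let $D$ be a division ring with a non-archimedean absolute value. For a compact $X\subseteq D$, let $N_X(n)$ be the least number of closed balls of radius $2^{-n}$ needed to cover $X$. We call $X$ {\em $d$-thin} if it is compact and, for some constant $C$, we have $N_X(n)\leq 2^{Cn^d}$ for all $n\geq1$.

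\begin{thm}\label{gap}
Let $K$ be the division subring of $D$ generated by a $d$-thin set, and let $R$ be a compact additive subgroup of $D$ that is not $d$-thin. Then $R$ contains a Cantor set that is linearly independent in the left $K$-vector space $D$.
\end{thm}

We apply this with $R$ the completed tensor square of an Iwasawa algebra $\Lambda$, and with $K$ generated by the two tensor factors. Topologically the factors generate $R$, which makes our group finitely generated. Algebraically, $R$ has continuum many independent elements over them. The failure of commutativity in $\Lambda$ is what excludes linear images.

Two ideas in the proof have well-known origins. Comparing metric entropies, to show that functions of many variables are not superpositions of functions of fewer variables, goes back to Vitushkin and Kolmogorov \cite{koltik}. The use of elementary matrices over a non-commutative ring to obtain non-linear groups follows Kassabov and Sapir \cite{kassap}. We need all characteristics, and the closure of the elementary group, so we give a direct argument.

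Theorem \ref{main} rules out the characterisation of compact Bergman groups suggested by the results above. It falls short of providing a correct one, and we do not solve that problem. Two questions that remain are stated at the end.

We prove Theorem \ref{gap} in Section \ref{sthin}. Section \ref{siwa} collects the facts needed about Iwasawa algebras, and Section \ref{sel} deals with linear representations. The group is constructed in Section \ref{sgroup}, and Section \ref{strees} draws the consequence for actions on trees. Rings have a unit, $[g,h]=ghg\inv h\inv$, and homomorphisms are not assumed continuous.

\section{Thin sets in division rings}\label{sthin}

Fix $D$ and $d$, and write {\em thin} for $d$-thin. A countable union of thin sets will be called {\em $\sigma$-thin}. Finite sets, closed subsets of thin sets and finite unions of thin sets are thin.

\begin{lemme}\label{operations}
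If $X,Y\subseteq D$ are $\sigma$-thin, then so are $X+Y$, $XY$, $-X$ and $(X\setminus\{0\})\inv$. Consequently, a $\sigma$-thin set generates a $\sigma$-thin division subring.
\end{lemme}

\pf We may suppose that $X$ and $Y$ are thin. The case of $-X$ is clear, and the ultrametric inequality gives
$$
N_{X+Y}(n)\leq N_X(n)N_Y(n).
$$
Choose $c\in\N$ such that all elements of $X\cup Y$ have absolute value at most $2^c$. For $x,x'\in X$ and $y,y'\in Y$,
$$
|xy-x'y'|\leq 2^c\max(|x-x'|,|y-y'|),
$$
so $N_{XY}(n)\leq N_X(n+c)N_Y(n+c)$. Thus the compact sets $X+Y$ and $XY$ are thin.

Next, $X\setminus\{0\}$ is the union of the compact sets $X_j=\{x\in X:|x|\geq2^{-j}\}$, $j\in\N$. For $x,y\in X_j$,
$$
|x\inv-y\inv|=|x\inv(y-x)y\inv|\leq2^{2j}|x-y|.
$$
Hence $N_{X_j\inv}(n)\leq N_X(n+2j)$, and $X_j\inv$ is thin.

The division subring generated by $X$ is obtained from $X\cup\{0,1\}$ by countably many applications of these operations.\pff

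\noindent{\em Proof of Theorem \ref{gap}.} If $X$ is thin, then $X\cap R$ is nowhere dense in $R$. Otherwise this closed set would have interior in the compact group $R$, so finitely many of its translates would cover $R$, making $R$ thin. In particular, $R$ has no isolated points.

For $r\geq0$, put
$$
B_r=\{(x_0,\ldots,x_r)\in R^{r+1}: x_0\in Kx_1+\ldots+Kx_r\},
$$
where $B_0=\{0\}$. By Lemma \ref{operations}, $K$ is $\sigma$-thin. In particular it is $\sigma$-compact, and therefore so is $B_r$. For fixed $x_1,\ldots,x_r$, the set $Kx_1+\ldots+Kx_r$ is $\sigma$-thin, so it meets $R$ in a meagre set. By the Kuratowski--Ulam theorem, $B_r$ is meagre in $R^{r+1}$.

We now use the Kuratowski--Mycielski theorem \cite[(19.1)]{kec}: given countably many meagre relations of finite arity on a non-empty perfect Polish space, there is a Cantor set no tuple of distinct elements of which satisfies any of them. Applied to the $B_r$, it gives the required set.\pff

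\section{Iwasawa algebras}\label{siwa}

For a pro-$p$ group $P$, let
$$
\F_p[[P]]=\varprojlim\F_p[P/P_0],
$$
where $P_0$ ranges over the open normal subgroups of $P$. This is a compact local ring in which the span of $P$ is dense. Its maximal ideal $\m$ is the augmentation ideal. The kernel of the map onto $\F_p[P/P_0]$ is the closure of the right ideal generated by $\{g-1:g\in P_0\}$.

We use the following theorem of Lazard; see \cite[Theorem 7.24 and Corollary 7.25]{ddms}.

\begin{thm}\label{lazard}
Let $P$ be a uniform pro-$p$ group of dimension $d$. The graded ring of $\F_p[[P]]$ for the $\m$-adic filtration is a polynomial ring over $\F_p$ in $d$ variables of degree one, and $\F_p[[P]]$ is a left and right Noetherian domain.
\end{thm}

For such $P$ this has three consequences.
\begin{itemize}
\item[(a)] Every one-sided ideal is finitely generated, hence compact, hence closed.
\item[(b)] Setting $|x|=2^{-n}$ for $x\in\m^n\setminus\m^{n+1}$ defines a multiplicative non-archimedean absolute value inducing the topology of $\F_p[[P]]$. A Noetherian domain has an Ore division ring of fractions, and the absolute value extends to it by $|xy\inv|=|x|/|y|$.
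\item[(c)] The quotient $\F_p[[P]]/\m^n$ has exactly $p^{\binom{n+d-1}{d}}$ elements.
\end{itemize}

Put $q=p$ if $p$ is odd and $q=4$ if $p=2$. For the rest of the paper,
$$
L=\{g\in\SL_2(\Z_p):g\equiv1\bmod q\},\qquad\Lambda=\F_p[[L]],
$$
and $\m$ denotes the maximal ideal of $\Lambda$. The group $L$ is uniform of dimension $3$, and in particular torsion-free, while $L\times L$ is uniform of dimension $6$ \cite{ddms}.

\begin{lemme}\label{ideals}
Suppose a two-sided ideal $I$ of $\Lambda$ contains $g-1$ for some $g\in L\setminus\{1\}$. Then $L_0=\{h\in L:h-1\in I\}$ is an open normal subgroup of $L$, and $I$ is open.
\end{lemme}

\pf By (a), $I$ is closed, so $L_0$ is a closed normal subgroup. It is infinite because $L$ is torsion-free. Its Lie algebra is thus a non-zero ideal of the simple Lie algebra $\mathfrak{sl}_2(\Q_p)$, whence $L_0$ is open. Finally, $I$ contains the kernel of $\Lambda\to\F_p[L/L_0]$.\pff

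\section{Groups of elementary matrices}\label{sel}

For distinct $i,j\in\{1,2,3\}$ and $x\in\Lambda$, let $e_{ij}(x)$ be the $3\times3$ matrix with ones on the diagonal, $x$ in position $(i,j)$ and zeros elsewhere. For distinct $i,j,k$,
\begin{equation}\label{steinberg}
e_{ij}(x)e_{ij}(y)=e_{ij}(x+y),\qquad[e_{ij}(x),e_{jk}(y)]=e_{ik}(xy).
\end{equation}
These matrices generate a perfect group $\EL_3(\Lambda)$. If $c$ is a unit, the diagonal matrix $h_{ij}(c)$ with entries $c$ and $c\inv$ in positions $i$ and $j$, and $1$ in the remaining position, belongs to this group, by Whitehead's identity
\begin{equation}\label{whitehead}
h_{ij}(c)=e_{ij}(c)\,e_{ji}(-c\inv)\,e_{ij}(c)\,e_{ij}(-1)\,e_{ji}(1)\,e_{ij}(-1).
\end{equation}

Let $E$ be the closure of $\EL_3(\Lambda)$ in the profinite group $\GL_3(\Lambda)$. For an open two-sided ideal $J\subseteq\m$, let
$$
E(J)=E\cap(1+M_3(J)).
$$
This is an open normal pro-$p$ subgroup of $E$.

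\begin{lemme}\label{perfect}
$E$ is topologically finitely generated and is perfect as an abstract group.
\end{lemme}

\pf Let $T\subseteq L$ be a finite symmetric set that contains $1$ and generates a dense subgroup. Let $E'$ be the closed subgroup generated by all $e_{ij}(t)$ with $t\in T$. By (\ref{steinberg}), the set of $x$ such that $e_{ij}(x)\in E'$ for all $i\neq j$ is a closed subring containing $T$. It therefore equals $\Lambda$, and $E'=E$.

By a theorem of Nikolov and Segal \cite{niksegal}, the abstract commutator subgroup of a topologically finitely generated profinite group is closed. Here it contains the dense subgroup $\EL_3(\Lambda)$, so it is all of $E$.\pff

For the next two results, fix a commutative ring $A$ and a homomorphism $\rho:E\to\GL_n(A)$. By (\ref{steinberg}), the set
$$
I=\{x\in\Lambda:\rho(e_{ij}(x))=1\}
$$
does not depend on the pair $(i,j)$ and is a two-sided ideal.

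\begin{lemme}\label{kernel}
The ideal $I$ contains $g-1$ for some $g\in L\setminus\{1\}$.
\end{lemme}

\pf Consider the following elements of $L$:
$$
u=\begin{pmatrix}1&q\\0&1\end{pmatrix},\qquad
s=\begin{pmatrix}1+q&0\\0&(1+q)\inv\end{pmatrix}.
$$
With $k=(1+q)^2$ we have $sus\inv=u^k$, so $w=[s,u]=u^{k-1}$ has infinite order. Regard $s,u,w$ as units of $\Lambda$. By (\ref{whitehead}), $E$ contains
$$
a=\diag(s,s\inv,1)\quad\textrm{and}\quad z=[a,\diag(u,1,u\inv)]=\diag(w,1,1).
$$
For all $m\in\Z$ and $x\in\Lambda$,
\begin{equation}\label{relations}
aza\inv=z^k,\qquad[z^m,e_{12}(x)]=e_{12}((w^m-1)x).
\end{equation}

Write $e=e_{12}(1)$, and let $A_0\subseteq A$ be the subring generated by the entries of $\rho(a)^{\pm1}$, $\rho(z)^{\pm1}$ and $\rho(e)^{\pm1}$. It is Noetherian, so its nilradical $\nil$ is nilpotent and is the intersection of finitely many prime ideals.

Fix one such prime $\mathfrak p$. Let $\bar z$ and $\bar e$ be the images of $\rho(z)$ and $\rho(e)$ as matrices over an algebraic closure of the fraction field of $A_0/\mathfrak p$. As $\bar z$ is conjugate to $\bar z^k$, its finite set of eigenvalues is closed under $k$th powers. They are therefore roots of unity, and some positive power of $\bar z$ is unipotent.

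We claim that some positive power of $\bar z$ also commutes with $\bar e$. In characteristic $p$ this holds because unipotent matrices have finite order. In any other characteristic, the matrices $\bar z^j\bar e\bar z^{-j}$ commute with each other and have order dividing $p$. They are thus simultaneously diagonalisable, with $p$th roots of unity as eigenvalues, so there are only finitely many of them. This proves the claim.

Choose $m\geq1$ such that, for all of our primes, $\bar z^m$ is unipotent and commutes with $\bar e$. Put $Z=\rho(z^m)$. Then $(Z-1)^n\in M_n(\nil)$, so $Z-1$ is nilpotent, and
$$
\rho(e_{12}(w^m-1))=[Z,\rho(e)]\in1+M_n(\nil).
$$
Left multiplication by $Z$ and right multiplication by $Z\inv$ are commuting unipotent operators on $M_n(A_0)$. Hence the operator $\theta(X)=ZXZ\inv-X$ is nilpotent. For $j\geq1$ and $X\in M_n(\nil^j)$,
$$
[Z,1+X]=1+\theta(X)(1+X)\inv\equiv1+\theta(X)\pmod{M_n(\nil^{j+1})}.
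$$
Since both $\theta$ and $\nil$ are nilpotent, taking the commutator with $Z$ sufficiently many times sends every element of $1+M_n(\nil)$ to $1$. By (\ref{relations}), $(w^m-1)^r\in I$ for all large $r$. If $r$ is a power of $p$, this element is $w^{mr}-1$.\pff

\begin{prop}\label{Efinite}
The group $\rho(E)$ is finite.
\end{prop}

\pf By Lemmas \ref{kernel} and \ref{ideals}, the ideal $J=I\cap\m$ is open. The element $\rho(e_{ij}(x))$ depends only on $x$ modulo $J$. So (\ref{whitehead}) gives $\rho(h_{ij}(c))=\rho(h_{ij}(1))=1$ whenever $c\in1+J$.

Let $g\in E(J)$. Its diagonal entries lie in $1+J$ and are therefore units. Row reduction, using only matrices $e_{ij}(x)$ with $x\in J$, turns $g$ into a diagonal matrix with entries in $1+J$. Multiplying by matrices $h_{ij}(c)$ with $c\in1+J$, we can then make any two of the diagonal entries equal to $1$. All the multipliers lie in $\ker\rho$. Thus, for each $i$, there is $g_i\in E$ that agrees with the identity matrix outside position $(i,i)$ and satisfies $\rho(g_i)=\rho(g)$.

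If $\{i,j,k\}=\{1,2,3\}$, then $g_i$ commutes with every $e_{jk}(x)$. So $\rho(g)$ centralises $\rho(\EL_3(\Lambda))$. If $g'$ is another element of $E(J)$, then $g_1$ commutes with $g'_2$, so $\rho(g)$ also centralises $\rho(E(J))$. By density, $E=\EL_3(\Lambda)E(J)$. Therefore $\rho(E(J))$ is a central subgroup of finite index in $\rho(E)$.

By Schur's theorem \cite[(10.1.4)]{rob}, a group whose centre has finite index has finite commutator subgroup. As $\rho(E)$ is perfect by Lemma \ref{perfect}, it is finite.\pff

\section{A compact group without the Bergman property}\label{sgroup}

Let $R=\F_p[[L\times L]]$, and let $D$ be its division ring of fractions, with the absolute value from (b). The two inclusions of $L$ in $L\times L$ induce continuous ring homomorphisms $\alpha,\beta:\Lambda\to R$. Their images commute with each other, and the products $\alpha(x)\beta(y)$ span a dense subspace of $R$.

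The group $E\times E$ acts continuously on the additive group $V=M_3(R)$ by
\begin{equation}\label{action}
((g,h)\cdot v)_{ij}=\sum_{k,l}\alpha(g_{ik})\beta(h_{jl})\,v_{kl}.
\end{equation}
This is an action because $\alpha(\Lambda)$ and $\beta(\Lambda)$ commute. Note that all scalars stand on the left. Define
$$
\widetilde G=V\rtimes(E\times E),\qquad H=E(\m)\times E(\m),\qquad G=V\rtimes H.
$$
Then $\widetilde G$ is profinite and $G$ is an open pro-$p$ subgroup of it.

For $r\in R$, let $v_{ij}(r)\in V$ have the entry $r$ in position $(i,j)$ and zeros elsewhere. For $k\neq i$ and $l\neq j$, formula (\ref{action}) gives
\begin{equation}\label{differences}
\begin{split}
(e_{ik}(x),1)\cdot v_{kj}(r)-v_{kj}(r)&=v_{ij}(\alpha(x)r),\\
(1,e_{jl}(x))\cdot v_{il}(r)-v_{il}(r)&=v_{ij}(\beta(x)r).
\end{split}
\end{equation}

\begin{lemme}\label{fg}
$G$ is topologically finitely generated.
\end{lemme}

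\pf By (\ref{differences}), a closed $(E\times E)$-invariant subgroup of $V$ containing the nine elements $v_{ij}(1)$ contains all $v_{ij}(\alpha(x)\beta(y))$, and so equals $V$. With Lemma \ref{perfect}, this shows that $\widetilde G$ is topologically finitely generated. The same then holds for its open subgroup $G$.\pff

\begin{prop}\label{Gfinite}
For every commutative ring $A$, each homomorphism $G\to\GL_n(A)$ has finite image.
\end{prop}

\pf A representation of $G$ on $A^n$ induces one of $\widetilde G$ on a free $A$-module of finite rank, whose restriction to $G$ has the given one as a summand. So it is enough to treat a linear representation $\rho$ of $\widetilde G$. Let $N$ be its kernel.

By Proposition \ref{Efinite}, both $\rho(E\times1)$ and $\rho(1\times E)$ are finite. By Lemmas \ref{kernel} and \ref{ideals}, applied to each factor, there is an open normal subgroup $L_0\leq L$ such that $N$ contains $(e_{ij}(t-1),1)$ and $(1,e_{ij}(t-1))$ for all $t\in L_0$ and $i\neq j$.

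The left-hand sides of (\ref{differences}) are commutators in $\widetilde G$. As $N$ is normal, it therefore contains $M_3(\mathfrak a)$, where $\mathfrak a$ is the right ideal of $R$ generated by the elements $\alpha(t)-1$ and $\beta(t)-1$ with $t\in L_0$. This ideal is closed by (a). For $t,t'\in L_0$ it contains
$$
\alpha(t)\beta(t')-1=(\alpha(t)-1)\beta(t')+(\beta(t')-1).
$$
So it contains the kernel of $R\to\F_p[L/L_0\times L/L_0]$ and has finite index in $R$. Thus $\rho(V)$ is finite, and so is $\rho(\widetilde G)=\rho(V)\rho(E\times1)\rho(1\times E)$.\pff

\noindent{\em Proof of Theorem \ref{main}.} Lemma \ref{fg} and Proposition \ref{Gfinite} give finite generation and (i).

Let $K$ be the division subring of $D$ generated by $\alpha(\Lambda)\cup\beta(\Lambda)$. The maps $\alpha$ and $\beta$ send $\m^n$ into the $n$th power of the maximal ideal of $R$. So (c) gives
$$
N_{\alpha(\Lambda)}(n),\;N_{\beta(\Lambda)}(n)\leq p^{\binom{n+2}{3}},\qquad N_R(n)=p^{\binom{n+5}{6}}.
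$$
Hence $K$ is generated by a $3$-thin set, whereas $R$ is not $3$-thin. By Theorem \ref{gap}, there is a Cantor set $C\subseteq R$ that is left linearly independent over $K$.

Let $W$ be any left $K$-vector space. The coefficients in (\ref{action}) belong to $K$, so the same formula defines an action of $H$ on the group $M_3(W)$ of $3\times3$ arrays with entries in $W$. Every function $C\to W$ extends to a $K$-linear map $\phi:D\to W$. Applying $\phi$ to each entry commutes with the action of $H$, and so gives a homomorphism
$$
\Phi:G\to M_3(W)\rtimes H,\qquad\Phi\big((v_{ij}),h\big)=\big((\phi(v_{ij})),h\big).
$$

First take $W=\bigoplus_{n\in\N}K$. Since $|D|=2^{\aleph_0}$, we have $|W|\leq|C|$, so we may choose $\phi$ with $\phi(C)=W$. Then $\Phi$ maps $G$ onto
$$
Q=\Big(\bigoplus_{n\in\N}U_n\Big)\rtimes H,
$$
where each $U_n$ is an $H$-invariant copy of $M_3(K)$. The subgroups $Q_n=(U_0\oplus\ldots\oplus U_n)\rtimes H$ are proper and increase to $Q$. Their preimages prove (ii).

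The set $S=H\cup\bigcup_nU_n$ is symmetric, contains the identity and generates $Q$. Since $H$ preserves each $U_n$, an element of $S^r$ has at most $r$ non-zero coordinates in $\bigoplus_nU_n$. Thus $S^r\neq Q$ for all $r$. It follows that $\Phi\inv(S)$ generates $G$ and that its Cayley graph has infinite diameter, proving (iii).

Finally, take $W=D$. This is a separable metric space, being the continuous image of $R\times(R\setminus\{0\})$ under $(x,y)\mapsto xy\inv$. The action of $H$ on $M_3(D)$ is jointly continuous, so $M_3(D)\rtimes H$ is a separable metrisable group. Fix $c_0\in C$, and choose $\phi$ to be $0$ at $c_0$ and $1$ on the rest of $C$. As $c_0$ is not isolated in $C$, the homomorphism $\Phi$ is discontinuous. This proves (iv).\pff

\section{Actions on trees}\label{strees}

\begin{cor}
For every prime $p$, some topologically finitely generated pro-$p$ group without infinite linear images fails property (FA).
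\end{cor}

\pf We use Serre's coset tree \cite{serre}. Let $G$ be as in Theorem \ref{main}, and write $G=\bigcup_nG_n$ for an increasing sequence of proper subgroups. Take the disjoint union of the coset spaces $G/G_n$ as vertex set, and join $gG_n$ to $gG_{n+1}$. Each vertex has exactly one neighbour on the next level, so there are no cycles. The graph is connected because the $G_n$ exhaust $G$.

Left translation is an action on this tree that preserves levels, and hence inverts no edge. Every vertex stabiliser is conjugate to some $G_n$, so $G$ fixes no vertex and no edge.\pff

Our group has a large abelian normal subgroup, and the failure of the Bergman property is detected there. We have not decided whether the group $E$ of Section \ref{sel} is Bergman. Moreover, $G$ embeds in $\GL_{10}(D)$ as a group of affine maps, so it is still linear in a non-commutative sense. This leaves two questions.

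\begin{quest}
Is the closure of $\EL_3(\Lambda)$ in $\GL_3(\Lambda)$ Bergman?
\end{quest}

\begin{quest}
Suppose that every finite-dimensional representation of a compact group, over any division ring, has finite image. Must the group be Bergman?
\end{quest}

\end{document}
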